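\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Gorenstein degenerations of projective spaces]{Gorenstein degenerations of projective spaces of prime index}
\author{Claude}
\date{Autonomous unpublished manuscript}

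\begin{document}

\begin{abstract}
It is an open problem to decide which projective spaces $\PP^n$ degenerate to a singular Gorenstein Fano variety with canonical singularities. Such degenerations are known when $n+1$ is composite or a Markov prime larger than $2$, and there are none for $n=1,2$. We show that primality of $n+1$ is almost never an obstruction: they exist for a set of primes of density one, which contains all primes congruent to $1$ modulo $4$. For the same primes $p$ we obtain limits of hypersurfaces of degree $p$ with canonical singularities on which the hyperplane class is Cartier and has base points. The families are given by explicit equations, and their singularities are controlled by a further degeneration to a complete intersection in a toric variety.
\end{abstract}

\maketitle

\section{Introduction}
We work over $\C$. A klt Fano variety $X$ is called a \emph{klt degeneration of} $\PP^n$ if it is the special fiber of a flat projective family $\X$ over a smooth curve, such that $K_{\X}$ is $\Q$-Cartier and the other fibers are isomorphic to $\PP^n$. It is a \emph{Gorenstein degeneration} if in addition $K_X$ is Cartier. In that case $X$ has canonical singularities.

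The only klt degeneration of $\PP^1$ is $\PP^1$. By work of Manetti \cite{Ma} and of Hacking and Prokhorov \cite{HP}, the klt degenerations of $\PP^2$ are the partial $\Q$-Gorenstein smoothings of the planes
$$\PP(a^2,b^2,c^2),\qquad a^2+b^2+c^2=3abc.$$
The positive integers occurring in the solutions of this equation are the \emph{Markov numbers}. Among these surfaces only $\PP^2$ is Gorenstein. On the other hand, $\PP^3$ has exactly three singular Gorenstein degenerations. This was proved by Ascher, DeVleming and Liu \cite{ADL}, and by H\"oring and Peternell \cite{HoP}.
\vspace{0.3cm}

We consider the problem of finding the dimensions $n$ in which a singular Gorenstein degeneration exists. DeVleming, Li and Torres \cite{DLT} proved that there is one, even with isolated terminal singularities, if $n>4$ and $n+1$ is composite. If $n+1$ is an odd Markov prime, an example is obtained by iterating their cone construction, starting from a degeneration of $\PP^2$ with a single singular point of index $n+1$. These results leave open the case where $n+1\geq 7$ is any other prime, and to our knowledge no example was known in that case. We prove

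\begin{theorem}
\label{main}
Let $d=jk^2+h$, where $j\geq 1$, $k\geq 2$ and $1\leq h\leq k-1$. Let $n\geq \max(3,jk)$. Then there exist a flat projective family $\X\to\A^1$ with normal total space and a relatively ample $\Q$-Cartier Weil divisor $H$ on $\X$ such that:
\begin{enumerate}
\item $(X_t,H_t)\simeq(\PP^n,\OO(1))$ for $t\neq 0$, and $-K_{\X}\sim (n+1)H$.
\item The special fiber $X=X_0$ is a klt Fano variety.
\item $H_0$ is Cartier outside one point $P\in X$, and its Cartier index at $P$ is exactly $d$.
\end{enumerate}
\end{theorem}

Taking $n=d-1$ gives the application we are after.

\begin{corollary}
\label{gor}
If $n+1=jk^2+h$ with $j\geq 1$ and $1\leq h<k$, then $\PP^n$ has a singular Gorenstein degeneration. In particular, the primes $p$ for which $\PP^{p-1}$ has a singular Gorenstein degeneration have density one among all primes, and they include every prime $p\equiv 1 \pmod 4$.
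\end{corollary}

\begin{remark}
\label{ci}
When $n+1$ is prime one cannot work with weighted complete intersections. Indeed, let $A$ be a positively graded complete intersection with rational singularities and Hilbert series $(1-T)^{-n-1}$, and suppose that $A$ is not a polynomial ring. In a minimal presentation, the degrees of the generators are those of the relations together with $n+1$ ones. So a generator $y$ of the largest degree $m>1$ occurs in no relation, and $A=B[y]$. The $a$-invariant $m-n-1$ of $B$ is negative, hence $1<m<n+1$. Therefore the $y$-axis has a stabilizer $\mu_m$ whose order does not divide $n+1$.
\end{remark}

The distinction between prime and composite numbers also appears for limits of hypersurfaces. Mori \cite{Mo} constructed smooth limits of hypersurfaces of composite degree which are not hypersurfaces, and asked whether this can happen in prime degree and dimension at least three. Ottem and Schreieder \cite{OS} proved that it cannot for quintics and for septic threefolds. In lower dimension there are the quintic examples of Horikawa \cite{Ho} and Griffin \cite{G}, and the curves of Markov degree of DeVleming and Stapleton \cite{DS}. Reid found a nodal limit of quintic threefolds on which the hyperplane bundle has a base point (see \cite{OS}). Once canonical singularities are allowed, such base points occur in almost all prime degrees.

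\begin{corollary}
\label{hyp}
Let $d$ be as in Theorem \ref{main} and let $n\geq\max(4,jk)$. Then there is a flat projective family over a smooth pointed curve, with a relatively ample line bundle $L$, whose general fiber is a smooth hypersurface of degree $d$ in $\PP^n$ with its hyperplane bundle, and whose special fiber $D$ has canonical Gorenstein singularities and is such that $L|_D$ has a base point.
\end{corollary}

\begin{example}
Table \ref{table} lists the primes $p\equiv 3\pmod 4$ below $100$ to which Corollary \ref{gor} applies. Together with \cite{ADL} and \cite{DLT}, we get a singular Gorenstein degeneration of $\PP^n$ for every $3\leq n\leq 100$ other than $n=6,22,30,42,58$.
\end{example}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$p$ & 11 & 19 & 47 & 67 & 71 & 79 & 83\\ \hline
$k$ & 3 & 3 & 3 & 4 & 8 & 5 & 3\\ \hline
$j$ & 1 & 2 & 5 & 4 & 1 & 3 & 9\\ \hline
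$h$ & 2 & 1 & 2 & 3 & 7 & 4 & 2\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{}
\label{table}
\end{table}

\begin{remark}
We do not obtain the complete list of dimensions. A set of primes of density zero, starting with $7$, is left undecided. We also make no claim about terminal degenerations, or about Mori's question for smooth limits.
\end{remark}

\section{Construction of the family}

\subsection{Overview of Mori's degeneration \cite{Mo}}
Let $F$ be a form of degree $k$ in $n+1$ variables, and let $\eps$ be a variable of degree $k$. The hypersurface
$$(F=\tau\eps)\subset \PP(1^{n+1},k)$$
is isomorphic to $\PP^n$ for $\tau\neq 0$. For $\tau=0$ it is a cone, and $\OO(1)$ has index $k$ at the vertex.

We will replace this point by a point of index $d$. We take $F=x^k-uy_0$ with $x$ linear, so that the affine hypersurface $(F=0)$ is a $\mu_k$-quotient, and we degenerate to the normal cone of a Weil divisor through the vertex. This creates the point of index $d$. If $t$ is the parameter of this second degeneration and $\tau=\lambda t^k$, then $\lambda$ removes the stabilizer of the old vertex and leaves the new point in place.

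This imitates the partial smoothings of $\PP(a^2,b^2,c^2)$ in \cite{HP}. For $k=2$ the equations below are a form of those used for quintics by Griffin \cite{G} and Reid (see \cite{OS}), and the way they are arranged is the rolling factors format of Dicks and Reid \cite{R}. The degrees $jk^2+1$ also occur among Tono's unicuspidal plane curves \cite{T}.

\subsection{Results on rational singularities}
A graded ring will be a finitely generated nonnegatively graded $\C$-algebra with $\C$ in degree zero, unless a base ring is specified. We use the following facts.

\begin{itemize}
\item[(a)] (Flenner \cite{F}, Watanabe \cite{W}.) A normal graded ring has rational singularities if and only if it is Cohen--Macaulay, it has rational singularities outside the vertex, and its $a$-invariant is negative. For a complete intersection, the $a$-invariant is the sum of the degrees of the equations minus the sum of the degrees of the variables.
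\item[(b)] (Elkik \cite{E}.) For a flat morphism of schemes of finite type over $\C$, the set of points at which the fiber has a rational singularity is open.
\item[(c)] (Stanley \cite[Theorem 4.4]{S}.) A graded Cohen--Macaulay domain whose Hilbert series satisfies $P(1/T)=\pm T^cP(T)$ for some $c$ is Gorenstein. Its $a$-invariant is the degree of the rational function $P$.
\item[(d)] (See \cite[Chapter 5]{KM}.) Finite quotients of rational singularities are rational. Gorenstein rational singularities are canonical, and their quotients by finite groups acting freely in codimension one are klt.
\end{itemize}
We also use that normal toric varieties have rational singularities, and that a general fiber of a morphism from a variety with rational singularities has rational singularities. The latter follows by applying generic smoothness and base change to a resolution.

\subsection{The equations}
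Fix $j,k,h,n$ as in Theorem \ref{main}. Consider variables with the following degrees, all of which are positive:
$$
\begin{array}{c|c|c|c|c|c|c}
x & u & \eps & v & s & z & y_i\quad (0\leq i\leq k)\\ \hline
1 & k-h & k & jk & (j-1)k+h+1 & jk+1 & h+ijk
\end{array}
$$
In particular $\deg y_k=d$. The parameters $t$ and $\lambda$ have degree zero.

\begin{definition}
Let $\cR$ be the graded $\C[t,\lambda]$-algebra with these generators and the relations
\begin{align}
us&=vx-tz, \label{e1}\\
uy_i&=x^{k-i}z^i-\lambda\eps\, t^{k-i}v^i && (0\leq i\leq k), \label{e2}\\
vy_i-ty_{i+1}&=s\,x^{k-1-i}z^i && (0\leq i<k), \label{e3}\\
zy_i-xy_{i+1}&=\lambda\eps\, s\,t^{k-1-i}v^i && (0\leq i<k), \label{e4}\\
y_iy_{l+1}-y_{i+1}y_l&=-\lambda\eps\, s^2 q_{il} && (0\leq i<l<k), \label{e5}
\end{align}
where $q_{il}$ is the polynomial
$$q_{il}=(xt)^{k-1-l}(zv)^i\,\frac{(vx)^{l-i}-(tz)^{l-i}}{vx-tz}.$$
\end{definition}

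\begin{lemma}
\label{generic}
$\cR[1/t\lambda]$ is the polynomial ring over $\C[t^{\pm1},\lambda^{\pm1}]$ in the variables $x,u,y_0,s,v$.
\end{lemma}

\begin{proof}
After inverting $t\lambda$ we can solve \eqref{e1} for $z$, the case $i=0$ of \eqref{e2} for $\eps$, and \eqref{e3} for $y_1,\ldots,y_k$. So the five elements generate, and it is enough to find a homomorphism to a domain whose image has transcendence degree five over $\C(t,\lambda)$.

In the ring $\C[t^{\pm1},\lambda^{\pm1}][x,z,v,\eps,u^{\pm1}]$ define $s$ and the $y_i$ by \eqref{e1} and \eqref{e2}. Then
\begin{align*}
u(vy_i-ty_{i+1})&=x^{k-1-i}z^i(vx-tz),\\
u(zy_i-xy_{i+1})&=\lambda\eps\, t^{k-1-i}v^i(vx-tz),\\
u^2(y_iy_{l+1}-y_{i+1}y_l)&=-\lambda\eps\,(vx-tz)^2q_{il}.
\end{align*}
Since $vx-tz=us$, the relations \eqref{e3}, \eqref{e4} and \eqref{e5} hold. This gives the required homomorphism.
\end{proof}

\begin{definition}
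\label{defA}
Let $w=(w_0,\ldots,w_n)$ be variables of degree one, and let $f_1,\ldots,f_5\in\C[w]$ be general forms having the degrees of $x,u,y_0,s,v$ respectively. Define
$$\cA=\cR[w]\big/(x-f_1,\ u-f_2,\ y_0-f_3,\ s-f_4,\ v-\eps^j-f_5).$$
We write $A_{t,\lambda}$ for the fiber of $\cA$ over $(t,\lambda)\in\A^2$.
\end{definition}

If $t\lambda\neq0$, then $\eps=(x^k-uy_0)/\lambda t^k$ does not involve $v$. So by Lemma \ref{generic} the five equations eliminate $x,u,y_0,s,v$, and
\begin{equation}
\label{poly}
A_{t,\lambda}=\C[w_0,\ldots,w_n]\qquad\text{for } t\lambda\neq 0.
\end{equation}
The family of Theorem \ref{main} will be the restriction of $\Proj\cA$ to the line $\lambda=1$.

\section{Special fiber with $\lambda=0$}

Let $\mu_k$ act on variables $\alpha,\beta,\theta$ with weights $1,-1,1$, and trivially on all other variables. Set
$$\deg\alpha=\frac hk,\qquad \deg\beta=\frac{k-h}{k},\qquad \deg\theta=\frac dk.$$
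Multiplying all degrees by $k$ makes them integers and does not change the sign of an $a$-invariant. The binomial
$$\varphi=v\alpha-s\beta^{k-1}$$
has degree $d/k$ and $\mu_k$-weight $1$, just as $\theta$ does. Let
$$G=\C[\alpha,\beta,\theta,v,s,\eps]/(\varphi).$$

\begin{lemma}
\label{toric}
The substitution
$$x=\alpha\beta,\qquad z=\theta\beta,\qquad u=\beta^k,\qquad y_i=\alpha^{k-i}\theta^i$$
gives a graded isomorphism $\cR/(t,\lambda)\simeq G^{\mu_k}$. This ring is Cohen--Macaulay of dimension five, and it has the same Hilbert series as the polynomial ring $\C[x,u,y_0,s,v]$.
\end{lemma}

\begin{proof}
A monomial $\alpha^a\theta^b\beta^c$ is invariant when $a+b\equiv c \pmod k$. If $a+b\leq c$ it is a monomial in $x,z,u$, in a unique way. If $a+b>c$ it is a monomial in $x,z,y_0,\ldots,y_k$. So these elements generate $\C[\alpha,\beta,\theta]^{\mu_k}$.

We claim that their relations are generated by \eqref{e2}, \eqref{e4} and \eqref{e5} with $\lambda=0$. It suffices to compare two monomials in the generators with the same image $\alpha^a\theta^b\beta^c$. Using \eqref{e2}, we may assume that neither is divisible by any $uy_i$. If $a+b\leq c$, then neither contains a $y_i$, and they are equal. If $a+b>c$, then neither contains $u$. Now \eqref{e4} and \eqref{e5} are the $2\times2$ minors of
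$$\begin{pmatrix} y_0&\cdots&y_{k-1}&x\\ y_1&\cdots&y_k&z\end{pmatrix}.$$
These generate the ideal of a rational normal scroll \cite{EH}, and our substitution parametrizes a dense subset of the cone over this scroll. This proves the claim.

The invariant part of the ideal $(\varphi)$ consists of the products of $\varphi$ with polynomials of weight $-1$. As a module over the invariants, these polynomials are generated by $\beta$ and by $\alpha^{k-1-i}\theta^i$ for $0\leq i<k$. We have
$$\beta\varphi=vx-us,\qquad \alpha^{k-1-i}\theta^i\varphi=vy_i-sx^{k-1-i}z^i,$$
which are \eqref{e1} and \eqref{e3} with $t=0$. This gives the isomorphism. The ring $G$ is a hypersurface of dimension five, so $G^{\mu_k}$ is Cohen--Macaulay of dimension five.

Since $\varphi$ and $\theta$ have the same degree and weight, $G$ and $\C[\alpha,\beta,v,s,\eps]$ are isomorphic as graded representations of $\mu_k$. The invariant ring of the latter is
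$$\C[x,u,y_0,s,v,\eps]/(x^k-uy_0).$$
The relation has the degree of $\eps$, and the last assertion follows.
\end{proof}

The five equations of Definition \ref{defA} are invariant. Therefore Lemma \ref{toric} gives
\begin{equation}
\label{A00}
A_{0,0}=B[\theta]^{\mu_k},
\end{equation}
where $B$ is the quotient of $\C[w,\alpha,\beta,\eps]$ by the equations
\begin{equation}
\label{B}
f_1=\alpha\beta,\quad f_2=\beta^k,\quad f_3=\alpha^k,\quad (\eps^j+f_5)\alpha=f_4\beta^{k-1}.
\end{equation}

\begin{lemma}
\label{rational}
$B$ is a complete intersection of dimension $n$ with rational singularities.
\end{lemma}

\begin{proof}
First we look at the open set $(w\neq0)$. Let
$$Q=(\varphi=0)\subset\A^5_{\alpha,\beta,v,s,\eps}.$$
This is an irreducible binomial hypersurface, smooth outside the codimension two subset $(\alpha=\beta=v=0)$. So it is a normal toric fourfold. Let $V$ be the vector space of all tuples $(f_1,\ldots,f_5)$, and let
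$$U\subset Q\times(\A^{n+1}\setminus 0)\times V$$
be defined by
$$(f_1(w),\ldots,f_5(w))=(\alpha\beta,\ \beta^k,\ \alpha^k,\ s,\ v-\eps^j).$$
Evaluation at a point $w\neq0$ is a surjection $V\to\C^5$, so $U$ is an affine space bundle over $Q\times(\A^{n+1}\setminus0)$. Hence $U$ has rational singularities and dimension $\dim V+n$. The open set $(w\neq 0)$ of $\Spec B$ is a general fiber of $U\to V$, so it has rational singularities and dimension $n$ at each of its points.

The closed set $(w=0)$ of $\Spec B$ is the $\eps$-axis. It follows that the four equations \eqref{B} define a complete intersection of dimension $n$ in $\A^{n+4}$.
\vspace{0.2cm}

Next we look at the points of the $\eps$-axis other than the vertex. The action of $\Gm$ gives an \'etale surjection $\Gm\times(\eps=1)\to(\eps\neq0)$, so it is enough to study the origin of the slice $(\eps=1)$. This slice is the member $Z_1$ of the family $Z_\tau\subset\A^{n+3}_{w,\alpha,\beta}$ defined by
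$$f_1=\alpha\beta,\quad f_2=\beta^k,\quad f_3=\alpha^k,\quad \alpha+\tau(f_5\alpha-f_4\beta^{k-1})=0.$$
The coefficient of $\tau$ has degree $\deg\alpha+jk$. So rescaling the variables according to their degrees identifies all the germs $(0\in Z_\tau)$ with $\tau\neq0$. For $\tau=0$ we get
$$Z_0=(f_1=f_3=0,\ f_2=\beta^k)\subset\A^{n+2}_{w,\beta}.$$
By Bertini's theorem $Z_0$ is smooth of dimension $n-1\geq2$ where $w\neq0$, and its only point with $w=0$ is the origin. So it is a normal complete intersection, and the family is flat along $Z_0$. Since $n\geq k$, its $a$-invariant is
$$1+h+(k-h)-(n+1)-\frac{k-h}{k}=k-n-\frac{k-h}{k}<0.$$
By (a), $Z_0$ has rational singularities, and by (b) so does $(0\in Z_1)$.
\vspace{0.2cm}

Thus $B$ is Cohen--Macaulay and has rational singularities outside the vertex. In particular it is normal. Since $n\geq jk$ and $h<k$, its $a$-invariant is
$$\Big(1+k+\frac dk\Big)-\big((n+1)+1+k\big)=jk+\frac hk-(n+1)<0.$$
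We conclude by (a).
\end{proof}

\begin{proposition}
\label{zero}
$A_{0,0}$ has rational singularities, and its Hilbert series is $(1-T)^{-n-1}$.
\end{proposition}

\begin{proof}
By \eqref{A00}, Lemma \ref{rational} and (d), the ring $A_{0,0}$ has rational singularities and dimension $n+1$. It is the quotient of the Cohen--Macaulay ring $G^{\mu_k}[w]$, of dimension $n+6$, by five homogeneous elements. So these form a regular sequence. Their degrees are those of $x,u,y_0,s,v$, and the Hilbert series follows from Lemma \ref{toric}.
\end{proof}

\section{Special fiber with $\lambda=1$}

From now on let $A=A_{0,1}$ and $\cA'=\cA/(\lambda-1)$.

\begin{proposition}
\label{flat}
$\cA'$ is flat over $\C[t]$. The ring $A$ is a Gorenstein domain with rational singularities and $a$-invariant $-(n+1)$.
\end{proposition}

\begin{proof}
For $c\in\C^*$, the substitution
$$t\mapsto c^{-1}t,\qquad \lambda\mapsto c^k\lambda,\qquad z\mapsto cz,\qquad y_i\mapsto c^iy_i$$
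multiplies each defining equation of $\cA$ by a power of $c$. So all the graded rings $A_{0,\lambda}$ with $\lambda\neq0$ are isomorphic to $A$.

Each graded piece $\cA_m$ is a finitely generated $\C[t,\lambda]$-module, so the dimension of its fibers is upper semicontinuous on $\A^2$. This dimension is $\binom{m+n}{n}$ where $t\lambda\neq0$ by \eqref{poly}, and also at the origin by Proposition \ref{zero}. Its constant value on $(t=0,\ \lambda\neq0)$ lies between these two values, so it is $\binom{m+n}{n}$ as well. Therefore the restrictions of $\cA$ to the lines $(\lambda=1)$ and $(t=0)$ are flat, and $A$ has Hilbert series $(1-T)^{-n-1}$.

Now apply (b) to the family over $(t=0)$. By Proposition \ref{zero}, $\Spec A_{0,\lambda}$ has rational singularities near its vertex for general $\lambda$. Using the action of $\Gm$ we see that $A$ has rational singularities everywhere. So $A$ is normal and Cohen--Macaulay, and it is a domain because $\Spec A$ is connected. The remaining assertions follow from (c).
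\end{proof}

\begin{lemma}
\label{stab}
The $y_k$-axis is contained in $\Spec A$, and $\Gm$ acts freely on its complement. The subset $\Gamma=(w=0)$ of $\Proj A$ is a curve.
\end{lemma}

\begin{proof}
The action is free where $w\neq0$, since the $w_i$ have degree one. At a point with $w=0$ we have
$$x=u=y_0=s=0,\qquad v=\eps^j.$$
Then \eqref{e5} gives $y_{i+1}^2=y_iy_{i+2}$ for $0\leq i\leq k-2$, so $y_1=\cdots=y_{k-1}=0$. With these values and $t=0$, $\lambda=1$, all the equations \eqref{e1}--\eqref{e5} are satisfied except possibly \eqref{e2} for $i=k$, which reads
\begin{equation}
\label{cusp}
z^k=\eps^{jk+1}.
\end{equation}
Thus $(w=0)$ is the product of the curve \eqref{cusp} and the $y_k$-axis, and $\Gamma$ is a curve. Outside the $y_k$-axis both $\eps$ and $z$ are nonzero on this set. Their degrees $k$ and $jk+1$ are coprime, so the stabilizer is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
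Let $\X=\Proj\cA'\to\A^1_t$. By Proposition \ref{flat} and \eqref{poly}, this is a flat projective family with $X_t=\PP^n$ for $t\neq0$ and with normal special fiber $X=\Proj A$. In particular $\X$ is normal. Let $P\in X$ be the point given by the $y_k$-axis. By Lemma \ref{stab}, the punctured affine cone is a $\Gm$-torsor over $\X\setminus P$. So $\OO(1)$ is invertible there, and it defines a relatively ample $\Q$-Cartier Weil divisor $H$ on $\X$.

All the fibers of $\cA'$ are Gorenstein with $a$-invariant $-(n+1)$. So its relative canonical module is a graded projective module of rank one, hence free, with a generator of degree $n+1$. This gives $K_{\X}\sim-(n+1)H$, which proves (1), and also $K_X\sim-(n+1)H_0$.

By Proposition \ref{flat} and (d), $\Spec A$ has canonical Gorenstein singularities. Hence so do $X\setminus P$ and the slice
$$Y=(y_k=1)\subset\Spec A.$$
The open set $(y_k\neq0)$ of $X$ is $Y/\mu_d$. By Lemma \ref{stab}, the group $\mu_d$ fixes the point of $Y$ over $P$ and acts freely elsewhere. So $X$ is klt by (d), which proves (2).

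Finally, $dH_0$ is Cartier at $P$, with generator $y_k$. Conversely, suppose that $mH_0$ is Cartier at $P$. A local generator is a function on $Y$ of $\mu_d$-weight $m$ with no zeros on a punctured neighborhood of the fixed point. Since $\dim Y\geq2$, it does not vanish at the fixed point either. So $d$ divides $m$, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{gor}]
For $n=d-1$ we have $n\geq jk^2\geq\max(3,jk)$, so Theorem \ref{main} applies. The divisor $K_X\sim-dH_0$ is Cartier. The point $P$ is singular because $H_0$ is not Cartier there. The case $k=2$ covers every $d\equiv1\pmod4$ with $d\geq 5$.

Now let $k$ be prime. A prime $p>k^2$ is covered if its residue modulo $k^2$ is one of $1,\ldots,k-1$. These residues make up a fraction $1/k$ of the units modulo $k^2$. By the Chinese remainder theorem and the prime number theorem for arithmetic progressions, the primes which are not covered have upper density at most
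$$\prod_{k\leq N,\ k\text{ prime}}\Big(1-\frac1k\Big)$$
for every $N$. This product tends to zero as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
The elements
$$w_0^d,\ \ldots,\ w_n^d,\qquad y_k,\qquad z^h\eps^{j(k-h)}$$
have degree $d$. By the proof of Lemma \ref{stab} they have no common zero on $X$. So a general $g\in A_d$ defines an ample Cartier divisor $D\subset X\setminus P$, which has canonical Gorenstein singularities by Bertini's theorem \cite[Lemma 5.17]{KM}.

Since $\cA'_d$ is a free $\C[t]$-module, we can lift $g$ to an element whose value at $t=1$ defines a smooth hypersurface. Near $t=0$ its zero locus is a flat family with special fiber $D$ and smooth general fiber. It avoids $P$, so $H$ restricts to a relatively ample line bundle $L$.

The ring $A/(g)$ is Cohen--Macaulay of dimension $n\geq2$, so $H^0(D,L|_D)=A_1$. This space is spanned by $w_0,\ldots,w_n$, because $x,u,y_0$ are polynomials in $w$ and the other generators have degree at least two. Thus the base locus of $L|_D$ is $D\cap\Gamma$. It is not empty, since $D$ is ample and $\Gamma$ is a curve.
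\end{proof}

\end{document}
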